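\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\dimh{{\rm dim}_{_{\rm H}}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Var{{\rm Var}}
\numberwithin{equation}{section}

\begin{document}

\title[The almost sure Hausdorff dimension of $X(E)\cap F$]{Covering formulas, thermal capacity, and the almost sure Hausdorff dimension of $X(E)\cap F$ for the Brownian sheet and other random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $(N,d)$-Brownian sheet, or a fractional Brownian motion or sheet, and let $E$ and $F$ be Borel sets. We determine the Hausdorff dimension of $X(E)\cap F$ as a random variable: almost surely, it is the supremum along the graph of $X$ of a deterministic function defined by a Wiener-type series. We also compute its essential supremum, in all dimensions and without assuming that $X$ is Gaussian, by covering $E\times F$ with boxes of all eccentricities. This solves a problem of Lee and Xiao (2025) that was open even for linear Brownian motion. We find all values of the essential supremum that are compatible with given Hausdorff dimensions of $E$, $F$ and $E\times F$, which confirms their conjecture that these dimensions do not determine it. Finally, we show that the earlier formula in terms of thermal capacity fails as stated, and we repair it.
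\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random field with parameters in $\R^N$ and values in $\R^d$, and let $E\subset\R^N$ and $F\subset \R^d$ be Borel sets. The size of the contact between the image $X(E)$ and the target $F$ is measured by the Hausdorff dimension $\dimh(X(E)\cap F)$. This is a random variable, and in general it is not constant even on the event that the intersection is nonempty. Two questions arise.
\begin{enumerate}
\item[(1)] Which geometric quantity attached to $E$ and $F$ gives its essential supremum?
\item[(2)] Which value does it take on a given sample path?
\end{enumerate}

For Brownian motion, the role of the Hausdorff dimension $D$ of $E\times F$ in the parabolic metric goes back to Kaufman \cite{Kau} and to Taylor and Watson \cite{TW}. Khoshnevisan and Xiao \cite{KX} proved that the answer to Question (1) is $D-d$ when $d\ge2$, and observed that this fails for $d=1$. Lee and Xiao \cite{LX}, building on \cite{KS}, obtained the same answer for the Brownian sheet when $d\ge 2N$. In the remaining dimensions both papers give a formula in terms of thermal capacity. Lee and Xiao ask for an explicit formula when $d<2N$, which is open even for $N=1$, and they conjecture that $D$ and the dimensions of $E$ and $F$ do not determine the answer. They also raise the problem for other fields, including solutions of stochastic partial differential equations (SPDEs). Related hitting and dimension estimates for other Gaussian processes appear in \cite{BLX, EHV}. We know of no earlier explicit answer to Question (2) for general $E$ and $F$.

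In this paper we answer both questions. Theorem \ref{T:sup} answers Question (1), Theorem \ref{T:range} settles the conjecture, and Theorem \ref{T:as} answers Question (2) for a class of Gaussian fields that contains the Brownian sheet and fractional Brownian motion.

Fix a rectangle $T=\prod_{i=1}^N[a_i,b_i]$ with $0<a_i<b_i$, and exponents $H_1,\dots,H_N\in(0,1)$. Put
\[
\tau(s,t)=\max_i|s_i-t_i|^{H_i},\qquad Q=\sum_{i=1}^N\frac1{H_i},\qquad
\rho((s,x),(t,y))=\max\{\tau(s,t),\|x-y\|\}.
\]
For the Brownian sheet $H_i=1/2$. Then $Q=2N$, $\dimh(E;\tau)=2\dimh E$, and $\rho$ is equivalent to the parabolic metric. It costs nothing to treat all Borel sets $A\subset T\times\R^d$, so we write
\[
X[A]=\{X(t): (t,X(t))\in A\},\qquad\text{so that}\qquad X[E\times F]=X(E)\cap F .
\]
We let $\mathcal P(A)$ denote the set of probability measures whose support is a compact subset of $A$. Balls are open, and $\dimh\varnothing=\sup\varnothing=0$.

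\begin{definition}\label{D:cover}
A \emph{box} with radii $(R,r)$ is a set $B_\tau(t,R)\times B(x,r)$ with $t\in T$, $x\in\R^d$ and $0<r\le R\le1$. Its \emph{$\gamma$-cost} is $R^d r^\gamma$. We define $\Delta(A)$ as the infimum of all $\gamma>0$ such that $A$ has countable covers by boxes of arbitrarily small total $\gamma$-cost. For $\gamma\ge0$ and a finite measure $\mu$ on $T\times\R^d$, we set
\[
I_\gamma(\mu)=\iint\frac{\mu(ds\,dx)\,\mu(dt\,dy)}{\rho((s,x),(t,y))^d\,\|x-y\|^\gamma}.
\]
\end{definition}

The factor $R^d$ is roughly the probability that the graph of $X$ meets the box, and $r^\gamma$ is the cost of covering the resulting part of $X[A]$. Our first result holds for every continuous field $X:T\to\R^d$ with the following properties.
\begin{enumerate}
\item[(A1)] For each $\varepsilon>0$, almost surely $\sup_{s\ne t}\|X(s)-X(t)\|/\tau(s,t)^{1-\varepsilon}<\infty$.
\item[(A2)] Each $X(t)$ has a continuous, strictly positive density, and these densities are uniformly bounded.
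\item[(A3)] For all $\varepsilon,M>0$ there is a constant $c$ such that, for $s\ne t$, the pair $(X(s),X(t))$ has a density that is at most $c\,\rho((s,x),(t,y))^{-d-\varepsilon}$ for $\|x\|,\|y\|\le M$.
\end{enumerate}
We verify these in Section \ref{S:gauss} for the Gaussian fields named above. Estimates of this kind are the usual input in the study of hitting probabilities for nonlinear SPDEs with smooth elliptic coefficients; see \cite{DN} for hyperbolic systems and \cite{DKN} for systems of heat equations.

For $0<\theta\le1$, let $\rho_\theta((s,x),(t,y))=\max\{\tau(s,t),\|x-y\|^\theta\}$, so that $\rho_1=\rho$.

\begin{theorem}\label{T:sup}
Assume {\rm(A1)--(A3)}. For all $N,d\ge1$ and every Borel set $A\subset T\times\R^d$,
\begin{equation}\label{E:sup}
\|\dimh X[A]\|_\infty=\Delta(A).
\end{equation}
Moreover,
\begin{align}
\Delta(A)&=\inf\ \max_{1\le i\le n}\ \theta_i\big(\dimh(A_i;\rho_{\theta_i})-d\big)^+ \label{E:theta}\\
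&=\sup\{\gamma>0: I_\gamma(\mu)<\infty\text{ for some }\mu\in\mathcal P(A)\},\label{E:frost}
\end{align}
where the infimum is over all finite covers $A\subset A_1\cup\dots\cup A_n$ and all $\theta_1,\dots,\theta_n\in(0,1]$.
\end{theorem}

Thus the formula $D-d$ survives in low dimensions if each part of $E\times F$ is allowed to choose its own metric. The next theorem says exactly how much the usual dimensions reveal.

\begin{theorem}\label{T:range}
For nonempty Borel sets $E\subset T$ and $F\subset\R^d$, write $\alpha=\dimh(E;\tau)$, $\beta=\dimh F$ and $D=\dimh(E\times F;\rho)$. Then $\gamma=\Delta(E\times F)$ satisfies
\begin{equation}\label{E:range}
\max\big\{0,\ \min\{\beta,\alpha+\beta-d\},\ D-\max\{Q,d\}\big\}\le\gamma\le\min\{\beta,(D-d)^+\}.
\end{equation}
Conversely, suppose that $d<Q$, that $\alpha\in[0,Q]$, $\beta\in[0,d]$ and $D>d$ satisfy
\begin{equation}\label{E:prod}
\alpha+\beta\le D\le\min\{\alpha+d,\ \beta+Q\},
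\end{equation}
and that $\gamma$ satisfies \eqref{E:range}. Then there are compact sets $E$ and $F$ with these values of $\alpha,\beta,D,\gamma$ such that $E$, $F$ and $E\times F$ all have full packing dimension.
\end{theorem}

The standard product inequalities show that \eqref{E:prod} holds for all $E$ and $F$, so the description is complete. For $d\ge Q$, \eqref{E:range} reads $\gamma=(D-d)^+$. This recovers \cite[Theorem 1.1]{KX} and \cite[Theorem 1.4]{LX}, now for every field satisfying (A1)--(A3). Apart from the term $D-\max\{Q,d\}$, the bounds in \eqref{E:range} are those stated for thermal capacity in \cite[Proposition 2.3]{LX}.

We turn to Question (2). The answer involves a local version of $\Delta$.

\begin{definition}\label{D:Phi}
For $\gamma>0$, let $\mathcal C_\gamma(A)=\sup\{1/I_0(\sigma):\sigma\in\mathcal P(A),\ I_\gamma(\sigma)<\infty\}$. For $p\in T\times \R^d$, define
\[
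\Phi_A(p)=\sup\Big\{\gamma>0:\ \limsup_{n\to\infty}\frac1n\sum_{k=1}^n 2^{kd}\,\mathcal C_\gamma\big(A\cap B_\rho(p,2^{-k})\big)>0\Big\}.
\]
\end{definition}

\begin{theorem}\label{T:as}
Let $X$ be a Brownian sheet, a fractional Brownian sheet or a fractional Brownian motion, or more generally a Gaussian field satisfying {\rm(B1)} and {\rm(B2)} of Section \ref{S:gauss}. Then for every Borel set $A\subset T\times\R^d$,
\begin{equation}\label{E:as}
\dimh X[A]=\sup_{t\in T}\Phi_A(t,X(t))\qquad\text{almost surely.}
\end{equation}
\end{theorem}

In particular, the event $\{\dimh(X(E)\cap F)>\gamma\}$ coincides almost surely with the event that the graph of $X$ meets the deterministic set $\{\Phi_{E\times F}>\gamma\}$. A single point of contact with this set forces an intersection of large dimension.

Everything can be computed for homogeneous sets. We call a compact set \emph{homogeneous} with \emph{branching function} $e$ if it carries a probability measure that gives mass comparable to $2^{-e(k)}$ to each ball of radius $2^{-k}$ centered in the set, uniformly in the center and in $k\ge0$. Here $e$ is nondecreasing, and we use the metric $\tau$ for subsets of $T$.

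\begin{corollary}\label{C:hom}
Let $X$ be as in Theorem \ref{T:as}, and let $E$ and $F$ be homogeneous with branching functions $e$ and $f$. Put
\begin{equation}\label{E:Gamma}
\Gamma=\liminf_{k\to\infty}\frac1k\Big(f(k)+\min_{0\le j\le k}\big(e(j)-dj\big)\Big).
\end{equation}
Then $\dimh(X(E)\cap F)=\Gamma^+$ almost surely on $\{X(E)\cap F\ne\varnothing\}$. This event has positive probability if $\Gamma>0$.
\end{corollary}

For Ahlfors regular sets, $\Gamma=\min\{\beta,\alpha+\beta-d\}$. In general the minimum in \eqref{E:Gamma} is attained at intermediate scales, as Example \ref{Ex} shows. A minimum of the same form underlies the packing dimension profiles of \cite{FH,X97}.

We should explain how our results relate to the thermal capacity formula \cite[Theorem 1.3]{LX}. Proposition \ref{P:thermal} shows that, with the definition used there, the $\gamma$-thermal capacity of $E\times F$ is positive for \emph{every} $\gamma$ as soon as $E$ and $F$ are uncountable. Hence that formula fails as stated, also for $N=1$, where the definition comes from \cite{KX}. The same proposition shows that a regularization of the kernel restores it. Our proofs use no result from these two papers.

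The proof of \eqref{E:sup} combines the classical moment method \cite{Kah,BLX} with a Frostman lemma for boxes, which we deduce from the capacity theory of Meyers \cite{Mey}. The main difficulty in \eqref{E:as} is that a point of contact may be an exceptional point of the path, and there is no strong Markov property with which to restart the field there. We reveal the field one frequency band at a time, as in \cite{Tal,DMX}, and show that at \emph{every} point it is well behaved at most scales. An argument in the spirit of Pliss's lemma \cite{Pl} shows that, off a negligible set, $A$ is thick at a positive proportion of scales. Both properties then hold together infinitely often, and L\'evy's zero--one law concludes.

Section \ref{S:cover} contains the deterministic results, including Theorem \ref{T:range}. Section \ref{S:sup} completes the proof of Theorem \ref{T:sup}. Section \ref{S:gauss} develops the frequency decomposition, and Section \ref{S:as} proves Theorem \ref{T:as} and Corollary \ref{C:hom}. The letter $c$, with or without indices, denotes a positive finite constant that may change from line to line.

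\section{Covering dimension and thermal capacity}\label{S:cover}

It is immediate from the definition that $\Delta$ is monotone and countably stable. We often use that a $\tau$-ball of radius $R$ can be covered by $c(R/r)^Q$ balls of radius $r\le R$. We also use the following inequality: if $\rho=\rho((s,x),(t,y))<L$ and $\gamma>0$, then
\begin{equation}\label{E:disc}
\frac1{\rho^{d}\|x-y\|^{\gamma}}\le c_L\sum_{0\le j\le k}2^{dj+\gamma k}\,{\bf 1}\{\tau(s,t)<L2^{-j},\ \|x-y\|<L2^{-k}\}.
\end{equation}
To see this, keep the term in which $j$ is maximal with $\rho<L2^{-j}$ and $k$ is maximal with $\|x-y\|<L2^{-k}$. If $x=y$, both sides are infinite.

Boxes of different eccentricities are not nested, so the usual proof of Frostman's lemma does not apply. We use instead a special case of the capacitability and duality theorems of Meyers \cite{Mey}; see \cite[\S\S2.3 and 2.5]{AH}, applied to the kernel ${\bf 1}_{U_n}(p)/c_n$, the measure $\sum_n c_n\delta_n$ and the exponent $2$.

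\begin{lemma}[Meyers]\label{L:meyers}
Let $U_n$ be open subsets of a Euclidean space, let $c_n>0$, and let $A$ be a Borel set. If $\sum_n\mu(U_n)^2/c_n=\infty$ for all $\mu\in\mathcal P(A)$, then there are $w_n\ge0$ such that $\sum_nc_nw_n^2<\infty$ and $\sum_nw_n{\bf 1}_{U_n}=\infty$ everywhere on $A$.
\end{lemma}

\begin{proposition}\label{P:frost}
The identities \eqref{E:theta} and \eqref{E:frost} hold for every Borel set $A\subset T\times\R^d$.
\end{proposition}

\begin{proof}
We begin with \eqref{E:frost}. Suppose that $\mu\in\mathcal P(A)$ and $I_\gamma(\mu)<\infty$. For some $M$, the inner integral in $I_\gamma(\mu)$ is at most $M$ on a set $A'\subset A$ of positive $\mu$-measure. A box with radii $(R,r)$ that meets $A'$ then has $\mu$-measure at most $M(2R)^d(2r)^\gamma$. So the $\gamma$-costs of the covers of $A$ are bounded away from zero, and $\Delta(A)\ge\gamma$.

Now suppose that $I_\gamma(\mu)=\infty$ for all $\mu\in\mathcal P(A)$. We show that $\Delta(A)\le\gamma$. By countable stability we may assume that $A$ has $\rho$-diameter less than $1/2$. For $0\le j\le k$, consider the boxes $U$ with radii $(2^{-j},2^{-k})$ whose centers lie in the product of a maximal $2^{-j-1}$-separated subset of $(T,\tau)$ and a maximal $2^{-k-1}$-separated subset of $\R^d$. Write $k(U)=k$ and $c_U=2^{-dj-\gamma k}$. By \eqref{E:disc} with $L=1/2$, we have $I_\gamma(\mu)\le c\sum_U\mu(U)^2/c_U$. Lemma \ref{L:meyers} gives weights $w_U$ with $\sum_Uc_Uw_U^2<\infty$ and $\sum_Uw_U{\bf 1}_U=\infty$ on $A$.

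A point lies in at most $c(k+1)$ boxes with $k(U)=k$. Hence each point of $A$ lies in infinitely many boxes of the family $\mathcal U=\{U:w_U\ge(k(U)+1)^{-3}\}$. For $\varepsilon>0$, the total $(\gamma+\varepsilon)$-cost of $\mathcal U$ is at most
\[
\sum_U c_Uw_U^2\,(k(U)+1)^6\,2^{-\varepsilon k(U)}<\infty .
\]
Discarding finitely many boxes leaves a cover of arbitrarily small cost. Thus $\Delta(A)\le\gamma+\varepsilon$, and \eqref{E:frost} follows.

Next we prove \eqref{E:theta}. A $\rho_\theta$-ball of radius $R\le1$ is a box with radii $(R,R^{1/\theta})$ and $\gamma$-cost $R^{d+\gamma/\theta}$. So $\Delta(A_i)\le\theta_i(\dimh(A_i;\rho_{\theta_i})-d)^+$, which gives one inequality.

For the other, let $\gamma>\Delta(A)$ and $n\ge1$. There is a sequence of boxes with $r<1$ and finite total $\gamma$-cost that covers each point of $A$ infinitely often. Assign a box to a class $i\in\{1,\dots,n\}$ such that $r^{i/n}\le R\le r^{(i-1)/n}$. Let $A_i$ be the set of points covered infinitely often by boxes of class $i$, and put $\theta=\theta_i=i/n$. A box of class $i$ is covered by $c\,r^{-Q/n}$ balls of $\rho_\theta$-radius $r^\theta$, and
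\[
r^{-Q/n}\,(r^\theta)^{d+(\gamma+Q/n)/\theta}=r^{\theta d+\gamma}\le R^dr^\gamma .
\]
Hence $\theta_i(\dimh(A_i;\rho_{\theta_i})-d)\le\gamma+Q/n$ for each $i$. Let $n\to\infty$ and $\gamma\downarrow\Delta(A)$.
\end{proof}

We recall some standard facts about homogeneous sets. Since the ambient spaces are doubling, a branching function $e$ has bounded increments, and the set is covered by $c\,2^{e(k)}$ balls of radius $2^{-k}$. Its Hausdorff and packing dimensions are the lower and upper limits of $e(k)/k$. The product $E\times F$ is homogeneous for $\rho$, with branching function $e+f$.

Every function $e$ on $[0,\infty)$ with $e(0)=0$ and slopes in $[0,Q]$ is the branching function of a subset of $T$. Indeed, choose $S_i\subset\mathbb N$ with $\#(S_i\cap[1,n])=e(H_in)/(QH_i)+O(1)$. Take the product over $i$ of the sets of numbers in $[0,1]$ whose binary digits vanish outside $S_i$, and map it affinely into $T$. In the same way, every $f$ with $f(0)=0$ and slopes in $[0,d]$ is realized in $\R^d$.

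\begin{lemma}\label{L:hom}
Let $E$ and $F$ be homogeneous, with measures $\nu$ and $\lambda$, and let $\Gamma$ be given by \eqref{E:Gamma}. Then $\Delta(E\times F)=\Gamma^+$, and $I_\gamma(\nu\otimes\lambda)<\infty$ for $0<\gamma<\Gamma$.
\end{lemma}

\begin{proof}
For $j\le k$, the set $E\times F$ has a cover of $\gamma$-cost at most $c\,2^{e(j)+f(k)-dj-\gamma k}$. This gives $\Delta(E\times F)\le\Gamma^+$. If $0<\gamma<\Gamma$, then by \eqref{E:disc},
\[
I_\gamma(\nu\otimes\lambda)\le c\sum_{0\le j\le k}2^{dj+\gamma k-e(j)-f(k)}<\infty,
\]
and \eqref{E:frost} gives the reverse inequality.
\end{proof}

\begin{example}\label{Ex}
{\rm Take linear Brownian motion, so that $d=1$ and $Q=2$. Let $K_{n+1}/K_n\to\infty$. Let $f$ have slope $0$ on the intervals $[K_n,2K_n]$ and slope $1$ elsewhere, and let $e(k)=3k/2-f(k)$. Then $\alpha=\beta=1/2$ and $D=3/2$, so \eqref{E:range} only gives $0\le\gamma\le1/2$. The quantity $f(k)+e(j)-j$ is at least $j/2$ and at least $(k-j)/2-o(k)$, hence at least $k/4-o(k)$. Equality is attained at $(j,k)=(K_n,2K_n)$. So $\Gamma=1/4$, and the efficient covers use boxes with $r=R^2$.}
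\end{example}

\begin{proof}[Proof of Theorem \ref{T:range}]
The upper bound in \eqref{E:range} follows by using only boxes with $R=1$, or only boxes with $R=r$. For the lower bound, we may assume $\alpha,\beta>0$ when dealing with the second term. If $0<\alpha'<\alpha$ and $0<\beta'<\beta$, a product of Frostman measures on $E$ and $F$ gives each box a mass of at most
\[
cR^{\alpha'}r^{\beta'}\le cR^d\,r^{\beta'-(d-\alpha')^+}.
\]
Hence $\gamma\ge\min\{\beta,\alpha+\beta-d\}$. Next let $m=\max\{Q,d\}$. A box is covered by $c(R/r)^m$ balls of $\rho$-radius $r$, and $(R/r)^mr^{\gamma'+m}\le R^dr^{\gamma'}$. So $D\le\gamma'+m$ for every $\gamma'>\gamma$.

For the converse, note that $D-Q\le\gamma\le\min\{d,D-d\}$. The three pairs
\[
(D-d,\,d),\qquad(D-\gamma,\,\gamma),\qquad(Q,\,d)
\]
therefore lie in $[0,Q]\times[0,d]$. Let the slopes of $(e,f)$ run cyclically through these pairs on consecutive intervals $[K_n,K_{n+1}]$, where $K_0=0$ and $K_{n+1}/K_n\to\infty$. Let $E_1$ and $F_1$ be the corresponding homogeneous sets. The sets $E_1$, $F_1$ and $E_1\times F_1$ have Hausdorff dimensions $D-d$, $\gamma$ and $D$, and packing dimensions $Q$, $d$ and $Q+d$. The slope of $e+f$ is always at least $D$, and that of $f$ is at least $\gamma$. So for $j\le k$,
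\[
f(k)+e(j)-dj\ge(D-d)j+\gamma(k-j)\ge\gamma k .
\]
By Lemma \ref{L:hom} and the bound $\Delta(E_1\times F_1)\le\dimh F_1$, we get $\Delta(E_1\times F_1)=\gamma$.

Let $E_2$ and $F_2$ be homogeneous with branching functions $\alpha k$ and $\beta k$, and put $E=E_1\cup E_2$ and $F=F_1\cup F_2$. Since $D-d\le\alpha$ and $\gamma\le\beta$, these sets have Hausdorff dimensions $\alpha$ and $\beta$. In each of the products $E_1\times F_2$, $E_2\times F_1$ and $E_2\times F_2$, one branching function is linear, so the Hausdorff dimension of the product is at most $\alpha+\beta\le D$. By the upper bound in \eqref{E:range}, each of these products has $\Delta\le\min\{\beta,(\alpha+\beta-d)^+\}\le\gamma$. Hence $\dimh(E\times F;\rho)=D$ and $\Delta(E\times F)=\gamma$.
\end{proof}

We end this section with thermal capacity. Take $H_i=1/2$ and, for $\eta\ge0$, put
\[
\mathscr E_{\gamma,\eta}(\mu)=\iint\frac{\exp\big(-\|x-y\|^2/(2(\|s-t\|+\eta))\big)}{(\|s-t\|+\eta)^{d/2}\,\|x-y\|^\gamma}\,\mu(ds\,dx)\,\mu(dt\,dy).
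\]
In \cite[Definition 1.1]{LX}, the capacity $C_\gamma(E\times F)$ is the reciprocal of the infimum of $\mathscr E_{\gamma,0}(\mu)$ over the probability measures on $E\times F$ that charge no set $\{t\}\times F$.

\begin{proposition}\label{P:thermal}
{\rm(a)} If $E$ and $F$ are compact and uncountable, then $C_\gamma(E\times F)>0$ for all $\gamma\ge0$.

{\rm(b)} For every Borel set $A\subset T\times\R^d$,
\[
\Delta(A)=\sup\Big\{\gamma>0:\ \sup_{\eta>0}\mathscr E_{\gamma,\eta}(\mu)<\infty\text{ for some }\mu\in\mathcal P(A)\Big\}.
\]
\end{proposition}

\begin{proof}
(a) Choose a continuous injection $x:\{0,1\}^{\mathbb N}\to F$, and let $\delta_n>0$ be the minimum of $\|x(\omega)-x(\omega')\|$ over all pairs with $\omega_n\ne\omega'_n$. Since $E$ contains a perfect set, there is a continuous injection $t:\{0,1\}^{\mathbb N}\to E$ such that $\|t(\omega)-t(\omega')\|\le\delta_n^4$ whenever $\omega$ and $\omega'$ agree in the first $n-1$ places. Let $\mu$ be the law of $(t(\omega),x(\omega))$ under fair coin tossing. It charges no set $\{t\}\times F$. Two distinct points of its support satisfy $0<u:=\|s-t\|\le\|x-y\|^4$. The integrand of $\mathscr E_{\gamma,0}(\mu)$ is therefore at most $u^{-d/2-\gamma/4}\exp(-u^{-1/2}/2)$, which is bounded.

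(b) The inequality $u^{-d/2}\exp(-r^2/(2u))\le c\max\{u^{1/2},r\}^{-d}$ gives $\mathscr E_{\gamma,\eta}\le cI_\gamma$. Conversely, suppose that $\sup_{\eta>0}\mathscr E_{\gamma,\eta}(\mu)<\infty$. Taking $\eta=4^{-j}$ shows that the $\mu\otimes\mu$-integral of each term of the sum in \eqref{E:disc} is bounded, uniformly in $j\le k$. Hence $I_{\gamma'}(\mu)<\infty$ for $0<\gamma'<\gamma$. Now apply \eqref{E:frost}.
\end{proof}

By (a), the right-hand side of the formula in \cite[Theorem 1.3]{LX} is infinite for all uncountable $E$ and $F$. The lower bound in \cite[Theorem 1.2]{LX} fails as well: if $E$ and $F$ are uncountable and have box dimension zero, then \eqref{E:first} below shows that the Brownian sheet maps no point of $E$ into $F$. The cause is that the unregularized kernel nearly vanishes when $\|s-t\|$ is much smaller than $\|x-y\|^2$.

\section{Proof of Theorem \ref{T:sup}}\label{S:sup}

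Fix a Borel set $A\subset T\times\R^d$. For $\gamma>0$, let $\mathcal G_\gamma$ be the set of $w\in C(T,\R^d)$ such that the intersection of $A$ with the graph of $w$ carries a probability measure $\mu$ with
\[
\iint\|x-y\|^{-\gamma}\mu(ds\,dx)\,\mu(dt\,dy)<\infty .
\]
The admissible pairs $(w,\mu)$ form a Borel set, so $\mathcal G_\gamma$ is analytic and hence universally measurable. If $w\in\mathcal G_\gamma$, then $\dimh w[A]\ge\gamma$. Conversely, if $\dimh w[A]>\gamma$, then $w\in\mathcal G_\gamma$, by Frostman's theorem for analytic sets and measurable selection \cite{Mat,Kec}. In particular, $\dimh X[A]$ is a random variable on the completed probability space.

The next lemma is the usual second moment argument. We record that the probability bound does not depend on the size of the energy in \eqref{E:fin}, since this will be essential in Section \ref{S:as}.

\begin{lemma}\label{L:second}
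Let $Y:T\to\R^d$ be a continuous random field. Let $\sigma\in\mathcal P(A)$, let $U$ be a relatively open neighborhood of its support in $T\times\R^d$, and let $u\ge d$. Suppose that each $Y(s)$ has a continuous density $p_s$, that $(Y(s),Y(t))$ has a density $p_{s,t}$ for $s\ne t$, and that
\[
p_s(x)\le M,\qquad p_{s,t}(x,y)\le M\rho((s,x),(t,y))^{-u}\qquad\text{for }(s,x),(t,y)\in U .
\]
Suppose also that $m=\int p_s(x)\,\sigma(ds\,dx)>0$ and
\begin{equation}\label{E:fin}
\iint\rho^{-u}\|x-y\|^{-\gamma}\,d\sigma\,d\sigma<\infty .
\end{equation}
Then, with $c$ depending only on $d$ and $u$,
\[
\P(Y\in\mathcal G_\gamma)\ge c\,m^2\Big/\Big(M\iint\rho^{-u}\,d\sigma\,d\sigma\Big).
\]
\end{lemma}

\begin{proof}
For small $\eta>0$ and $p=(s,x)$, put $Z_\eta(p)={\bf 1}\{\|Y(s)-x\|<\eta\}/|B(0,\eta)|$. For $p=(s,x)$ and $q=(t,y)$ in the support of $\sigma$, we claim that
\begin{equation}\label{E:two}
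\E[Z_\eta(p)Z_\eta(q)]\le cM\rho(p,q)^{-u}.
\end{equation}
If $\rho(p,q)<4\eta\le1$, the left-hand side is at most $M/|B(0,\eta)|$, which suffices. If $\rho(p,q)\ge4\eta$ and $s=t$, it vanishes. If $\rho(p,q)\ge4\eta$ and $s\ne t$, it is an average of $p_{s,t}$ over pairs of points at $\rho$-distance at least $\rho(p,q)/2$. This proves \eqref{E:two}.

Let $\sigma_\eta=Z_\eta\,\sigma$, with total mass $|\sigma_\eta|$. Then $\E|\sigma_\eta|\to m$ as $\eta\to0$, and $\E|\sigma_\eta|^2\le b:=cM\iint\rho^{-u}d\sigma\,d\sigma$. By the Paley--Zygmund inequality, $\P(|\sigma_\eta|\ge m/4)\ge m^2/(16b)$ for small $\eta$. By \eqref{E:fin} and \eqref{E:two}, the variable $J_\eta=\iint\|x-y\|^{-\gamma}d\sigma_\eta\,d\sigma_\eta$ has bounded expectation. So there is $L$ such that, for all small $\eta$,
\[
\P\big(m/4\le|\sigma_\eta|\le L,\ J_\eta\le L\big)\ge m^2/(32b).
\]
With at least this probability, the event occurs for infinitely many $\eta\in\{1/n:n\ge1\}$. In that case a subsequence of the $\sigma_\eta$ converges weakly to a nonzero measure. The limit is carried by the support of $\sigma$ and by the graph of $Y$, and its energy is at most $L$ by lower semicontinuity. Thus $Y\in\mathcal G_\gamma$.
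\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sup}]
In view of Proposition \ref{P:frost}, only \eqref{E:sup} remains.

\medskip\noindent\textit{Part 1: Lower bound.}
Let $0<\gamma<\gamma+\varepsilon<\Delta(A)$. By \eqref{E:frost}, there is $\sigma\in\mathcal P(A)$ with $I_{\gamma+\varepsilon}(\sigma)<\infty$. Since $\rho\ge\|x-y\|$, condition \eqref{E:fin} holds with $u=d+\varepsilon$. By (A2), (A3) and Lemma \ref{L:second}, we have $\dimh X[A]\ge\gamma$ with positive probability.

\medskip\noindent\textit{Part 2: Upper bound.}
Let $\gamma>\Delta(A)$ and $0<\varepsilon<1$. Let $\Omega_K$ be the event that the supremum in (A1) is at most $K$. On $\Omega_K$, if the graph of $X$ meets the box $U=B_\tau(t,R)\times B(x,r)$, then $\|X(t)-x\|\le(K+1)R^{1-\varepsilon}$. By (A2),
\begin{equation}\label{E:first}
\P\big(\Omega_K\cap\{X[U]\ne\varnothing\}\big)\le c_KR^{d(1-\varepsilon)}\le c_KR^dr^{-d\varepsilon}.
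\end{equation}
Cover $A$ by boxes $U_i$ of total $\gamma$-cost at most $\eta$. The set $X[A]$ is covered by the balls $B(x_i,r_i)$ for which $X[U_i]\ne\varnothing$, and
\[
\E\Big[{\bf 1}_{\Omega_K}\sum_{i:\,X[U_i]\ne\varnothing}r_i^{\gamma+d\varepsilon}\Big]\le c_K\eta .
\]
Letting $\eta\to0$, we see that $X[A]$ has zero $(\gamma+d\varepsilon)$-dimensional Hausdorff content almost surely on $\Omega_K$. Finally let $K\to\infty$, $\varepsilon\to0$ and $\gamma\downarrow\Delta(A)$.
\end{proof}

\section{Frequency decomposition of Gaussian fields}\label{S:gauss}

From now on $X=\sum_{k\ge0}V_k$, where the $V_k$ are independent, continuous, centered Gaussian fields on $T$, each with $d$ independent and identically distributed coordinates. Variances below refer to a single coordinate. We write
\[
X_k=\sum_{l<k}V_l,\qquad Y_k=\sum_{l\ge k}V_l,
\]
and assume that there are $c_0>1$ and $\kappa\in(0,1]$ such that, for all $k\ge0$ and $s,t\in T$:
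\begin{enumerate}
\item[(B1)] $\Var\,V_k(t)\le c_04^{-k}$ and $\Var(V_k(s)-V_k(t))\le c_04^{-k}(2^k\tau(s,t))^{2+2\kappa}$;
\item[(B2)] $\Var(Y_k(t)\mid Y_k(s))\ge c_0^{-1}\min\{\tau(s,t),2^{-k}\}^2$.
\end{enumerate}
Condition (B1) is a variant of an assumption of Dalang, Mueller and Xiao \cite{DMX}, which originates in the work of Talagrand \cite{Tal}. Both sides of \eqref{E:as} are universally measurable functions of the path, so it is enough for $X$ to have such a decomposition in law.

Put $|\xi|_H=\max_i|\xi_i|^{H_i}$. Consider the fields whose coordinates have the form $\int_{\R^N} g_t(\xi)\,\widehat W(d\xi)$, where $\widehat W$ is the Fourier transform of a real white noise and either
\begin{equation}\label{E:kernels}
g_t(\xi)=c\prod_{i=1}^N\frac{\exp({\rm i}t_i\xi_i)-1}{|\xi_i|^{H_i+1/2}}
\qquad\text{or}\qquad
g_t(\xi)=\big(\exp({\rm i}\langle t,\xi\rangle)-1\big)\sqrt{\varphi(\xi)},
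\end{equation}
with $\varphi$ even and comparable to $|\xi|_H^{-2-Q}$. The first kernel gives the fractional Brownian sheets, and the Brownian sheet when $H_i=1/2$. The second gives anisotropic fields with stationary increments, including fractional Brownian motion.

\begin{proposition}\label{P:examples}
The fields defined by \eqref{E:kernels} satisfy {\rm(B1)} and {\rm(B2)}.
\end{proposition}

\begin{proof}
Define $V_k$ by restricting the integral to $\Lambda_k=\{2^{k-1}<|\xi|_H\le2^k\}$ for $k\ge1$, and to $\Lambda_0=\{|\xi|_H\le1\}$ for $k=0$. For both kernels, direct integration gives $\int_{\Lambda_k}|g_t|^2\le c4^{-k}$. If $s$ and $t$ differ only in the $i$th coordinate, the bound $|\exp({\rm i}s_i\xi_i)-\exp({\rm i}t_i\xi_i)|\le|s_i-t_i||\xi_i|$ gives
\[
\int_{\Lambda_k}|g_s-g_t|^2\le c\,|s_i-t_i|^2\,2^{2k/H_i-2k}=c\,4^{-k}(2^k\tau(s,t))^{2/H_i}.
\]
This proves (B1) for any $\kappa\in(0,1]$ with $1+\kappa\le1/\max_iH_i$. When $2^k\tau(s,t)>1$, the second bound in (B1) follows from the first.

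For (B2) we need an elementary inequality. Let $\psi(v)=\sum_{j=0}^2z_j\exp({\rm i}\omega_jv)$, where the $\omega_j$ are real and $|\omega_0-\omega_j|\ge1/L$ for $j=1,2$. Then
\begin{equation}\label{E:three}
\int_L^{9L}|\psi(v)|^2\,dv\ge L|z_0|^2 .
\end{equation}
Indeed, put $v_j=\pi/|\omega_0-\omega_j|\le\pi L$. The operator $\psi\mapsto\psi(\cdot+v_j)-\exp({\rm i}\omega_jv_j)\psi$ kills the $j$th term and doubles the modulus of the term with index $0$. Applying both operators, we get
\[
4|z_0|\le|\psi(v)|+|\psi(v+v_1)|+|\psi(v+v_2)|+|\psi(v+v_1+v_2)| .
\]
Squaring and integrating over $[L,2L]$ yields \eqref{E:three}.

Let $s\ne t$ and $z\in\R$. Choose $i$ with $|s_i-t_i|^{H_i}=\tau(s,t)$, and put $L=\max\{2^{k/H_i},|s_i-t_i|^{-1},a_i^{-1}\}$. Then
\[
\Var(Y_k(t)-zY_k(s))\ge\int_{\{L\le\xi_i\le9L\}}|g_t-zg_s|^2\,d\xi .
\]
As a function of $\xi_i$, the difference $g_t-zg_s$ is a weight times a combination of exponentials with frequencies $\omega_0=t_i$, $\omega_1=s_i$ and $\omega_2=0$. So \eqref{E:three} applies. For the first kernel we get the lower bound
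\[
cL^{-2H_i}\prod_{j\ne i}\int_\R\frac{|\exp({\rm i}t_j\xi_j)-1|^2}{|\xi_j|^{2H_j+1}}\,d\xi_j\ge cL^{-2H_i}.
\]
For the second, restrict the other variables to $|\xi_j|^{H_j}\le L^{H_i}$. This region has volume $cL^{H_iQ-1}$, and there $\varphi\ge cL^{-H_i(2+Q)}$, so the lower bound is again $cL^{-2H_i}$. Since $L^{-H_i}\ge c\min\{\tau(s,t),2^{-k}\}$, (B2) follows.
\end{proof}

We now draw consequences of (B1) and (B2). Summing (B1), and taking $s$ far from $t$ in (B2), we get
\begin{equation}\label{E:var}
c^{-1}4^{-k}\le\Var\,Y_k(t)\le c4^{-k},\qquad\Var(Y_k(s)-Y_k(t))\le c\,\tau(s,t)^2 .
\end{equation}
Suppose that $0<\tau(s,t)\le c2^{-k}$. For each coordinate, the covariance matrix of $(Y_k(s),Y_k(t)-Y_k(s))$ has determinant at least $c4^{-k}\tau(s,t)^2$. The quadratic form of a Gaussian vector dominates that of each of its marginals. Hence the density of $(Y_k(s),Y_k(t))$ at $(x,y)$ is at most
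\begin{equation}\label{E:dens}
c_1\,2^{kd}\,\tau(s,t)^{-d}\exp\big(-c_2\|x-y\|^2/\tau(s,t)^2\big).
\end{equation}
For $k=0$, \eqref{E:var}, \eqref{E:dens} and Kolmogorov's continuity theorem show that $X$ satisfies (A1)--(A3).

The following quantity measures how badly the field behaves near $t$ at scale $2^{-k}$:
\[
S_k(t)=2^k\|Y_k(t)\|+\sup_{\substack{s,s'\in T\cap B_\tau(t,2^{-k})\\ s\ne s'}}\frac{\|X_k(s)-X_k(s')\|}{\tau(s,s')}.
\]
It is not uniformly bounded, but its averages are, simultaneously at all points.

\begin{lemma}\label{L:tame}
There is a constant $c_*$ such that, almost surely,
\[
\limsup_{n\to\infty}\ \sup_{t\in T}\ \frac1n\sum_{k=1}^nS_k(t)\le c_* .
\]
\end{lemma}

\begin{proof}
For $b\in\{1,2\}$, put $B=T\cap B_\tau(t,b2^{-l})$ and
\[
\zeta_{l,b}(t)=2^l\sup_{s\in B}\|V_l(s)\|+\sup_{s,s'\in B,\ s\ne s'}\frac{2^l\|V_l(s)-V_l(s')\|}{(2^l\tau(s,s'))^{1+\kappa/2}}.
\]
Rescale the $i$th parameter by $2^{l/H_i}$. By (B1) and Kolmogorov's theorem, $\E\zeta_{l,2}(t)$ is bounded uniformly in $l$ and $t$. Since $\zeta_{l,2}(t)$ is a seminorm of a Gaussian field, Fernique's theorem gives $\E\exp\zeta_{l,2}(t)\le c_1$, again uniformly. For fixed $t$ these variables are independent, so
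\[
\P\Big(\sum_{l\le n}\zeta_{l,2}(t)>c_2n\Big)\le c_1^{n+1}\exp(-c_2n).
\]
Take a union bound over a $2^{-n}$-net of $(T,\tau)$ with $c2^{Qn}$ points, and choose $c_2$ large. If $\tau(t,t')\le2^{-n}$ and $l\le n$, then $\zeta_{l,1}(t)\le\zeta_{l,2}(t')$. The Borel--Cantelli lemma therefore shows that, almost surely, for all large $n$,
\begin{equation}\label{E:zeta}
\sup_{t\in T}\sum_{l\le n}\zeta_{l,1}(t)\le c_2n .
\end{equation}
In particular, the series $\sum_lV_l$ converges uniformly.

For $l\ge k$, the contribution of $V_l$ to $S_k(t)$ is at most $2^{k-l}\zeta_{l,1}(t)$. For $l<k$, it is at most $(2^{l-k+1})^{\kappa/2}\zeta_{l,1}(t)$. Hence
\[
\sum_{k=1}^nS_k(t)\le c\sum_{l\le n}\zeta_{l,1}(t)+c\sum_{l>n}2^{n-l}\zeta_{l,1}(t),
\]
and the lemma follows from \eqref{E:zeta}.
\end{proof}

For a Borel set $A\subset T\times\R^d$, denote the terms of the series in Definition \ref{D:Phi} by
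\[
\Theta^\gamma_k(p)=2^{kd}\,\mathcal C_\gamma\big(A\cap B_\rho(p,2^{-k})\big).
\]
They lie in $[0,2^d]$ and are nonincreasing in $\gamma$. They are lower semicontinuous in $p$, because the balls are open and the measures have compact support. Thus $\Phi_A$ is a Borel function.

\begin{lemma}\label{L:cond}
For each $K>0$ there is $c_K>0$ with the following property. Let $k\ge1$, $p=(t,x)\in T\times\R^d$ and $h\in C(T,\R^d)$. Suppose that $\|h(t)-x\|\le K2^{-k}$ and that $\|h(s)-h(s')\|\le K\tau(s,s')$ for all $s,s'\in T\cap B_\tau(t,2^{-k})$. Then
\[
\P(h+Y_k\in\mathcal G_\gamma)\ge c_K\,\Theta_k^\gamma(p)\qquad\text{for all }\gamma>0 .
\]
\end{lemma}

\begin{proof}
Let $U=B_\rho(p,2^{-k})$ and $Y=h+Y_k$. Constants in this proof may depend on $K$. For $(s,y)\in U$ we have $\|y-h(s)\|\le(1+2K)2^{-k}$. By \eqref{E:var}, the density of $Y(s)$ at $y$ is comparable to $2^{kd}$. Let $(s',y')$ be another point of $U$, with $\tau=\tau(s,s')>0$. Since $\|h(s)-h(s')\|\le K\tau$, \eqref{E:dens} bounds the density of $(Y(s),Y(s'))$ at $(y,y')$ by
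\[
c\,2^{kd}\tau^{-d}\exp\big(-c'\|y-y'\|^2/\tau^2\big)\le c''\,2^{kd}\rho((s,y),(s',y'))^{-d}.
\]
Let $\sigma\in\mathcal P(A\cap U)$ satisfy $I_\gamma(\sigma)<\infty$. Lemma \ref{L:second} applies with $u=d$ and with $m$ and $M$ both comparable to $2^{kd}$. It gives $\P(Y\in\mathcal G_\gamma)\ge c_K2^{kd}/I_0(\sigma)$. Take the supremum over $\sigma$.
\end{proof}

\section{The almost sure dimension and proofs of Theorem \ref{T:as} and Corollary \ref{C:hom}}\label{S:as}

We need one more deterministic fact: the part of $A$ where $\Phi_A$ is small is itself small. It plays the role of Kellogg's theorem in classical potential theory. We start with a criterion for thickness at a single scale.

\begin{lemma}\label{L:thick}
Let $\gamma>0$. Let $\sigma$ be a finite measure carried by $A\cap B_\rho(p,2^{-k})$, with total mass $|\sigma|>0$ and $I_\gamma(\sigma)<\infty$. Suppose that
\[
\sigma(B_\rho(q,2^{-l}))\le M2^{-(d+\gamma)(l-k)}\qquad\text{for all $q$ and all $l\ge k$.}
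\]
Then $\Theta_k^\gamma(p)\ge c\,|\sigma|/M$, where $c$ depends only on $d$ and $\gamma$.
\end{lemma}

\begin{proof}
Taking $q=p$ and $l=k$ gives $|\sigma|\le M$. For every $q$,
\[
\int\rho(q,q')^{-d}\sigma(dq')\le2^{kd}|\sigma|+\sum_{l\ge k}2^{(l+1)d}\sigma(B_\rho(q,2^{-l}))\le c\,2^{kd}M .
\]
Restrict $\sigma$ to a compact subset of $A\cap B_\rho(p,2^{-k})$ of mass at least $|\sigma|/2$, and normalize. The resulting measure has $I_\gamma<\infty$ and $I_0\le2c\,2^{kd}M/|\sigma|$.
\end{proof}

We shall find good scales by means of the following observation. For a real sequence $u_k\to\infty$, put $\underline u_k=\min_{l\ge k}u_l$. Then
\begin{equation}\label{E:pliss}
0\le\underline u_{k+1}-\underline u_k\le(u_{k+1}-u_k)\,{\bf 1}\{u_k=\underline u_k\}.
\end{equation}

\begin{proposition}\label{P:kellogg}
For every Borel set $A\subset T\times\R^d$ and every $\gamma>0$, the set $Z_\gamma=\{p\in A:\Phi_A(p)<\gamma\}$ satisfies $\Delta(Z_\gamma)\le\gamma$.
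\end{proposition}

\begin{proof}
Suppose not. By \eqref{E:frost}, there are $\gamma'>\gamma$ and $\mu\in\mathcal P(Z_\gamma)$ with $I_{\gamma'}(\mu)<\infty$.

Partition $\R^N\times\R^d$ into cells of generation $k$. A cell is a product of half-open dyadic intervals, of length $2^{-\lceil(k+1)/H_i\rceil}$ in the $i$th time coordinate and $2^{-k-d}$ in each space coordinate. These partitions are nested, and each cell has a bounded number of children. A cell of generation $k$ has $\rho$-diameter less than $2^{-k}$, and a ball of radius $2^{-k}$ meets a bounded number of such cells. Let $J_k(p)$ be the cell containing $p$, and put
\[
m_k(p)=-\log_2\mu(J_k(p)),\qquad u_k(p)=m_k(p)-(d+\gamma)k .
\]

For $\mu$-a.e.\ $p$ the inner integral in $I_{\gamma'}(\mu)$ is finite, and then $\mu(J_k(p))\le c(p)2^{-(d+\gamma')k}$. Hence $\liminf_n\underline u_n(p)/n\ge\gamma'-\gamma$. Since the number of children is bounded and $v(\log_2v)^2$ is bounded on $(0,1]$, we also have $\int(m_{k+1}-m_k)^2\,d\mu\le c$.

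Let $P_k=\{p:u_k(p)=\underline u_k(p)\}$. By \eqref{E:pliss}, the bound $u_{k+1}-u_k\le m_{k+1}-m_k$ and the Cauchy--Schwarz inequality,
\[
\frac1n\int(\underline u_{n+1}-\underline u_1)\,d\mu\le\frac cn\sum_{k=1}^n\mu(P_k)^{1/2}\le c\Big(\frac1n\sum_{k=1}^n\mu(P_k)\Big)^{1/2}.
\]
Fatou's lemma now gives
\begin{equation}\label{E:density}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\mu(P_k)>0 .
\end{equation}

Let $J$ be a cell of generation $k$ with $\mu(J)>0$, and let $\sigma$ be the restriction of $\mu$ to $J\cap P_k$. By the definition of $P_k$, a cell $J'\subset J$ of generation $l\ge k$ that meets $P_k$ has $\mu(J')\le2^{-(d+\gamma)(l-k)}\mu(J)$. If $\sigma\ne0$, Lemma \ref{L:thick} therefore applies at every $p\in J$, with $M=c\mu(J)$. In all cases,
\[
\Theta_k^\gamma(p)\ge c\,\mu(J\cap P_k)/\mu(J)\qquad\text{for }p\in J\cap(T\times\R^d).
\]
Integrating and summing over $J$, we obtain $\int\Theta_k^\gamma\,d\mu\ge c\mu(P_k)$. The functions $\Theta_k^\gamma$ are uniformly bounded, so \eqref{E:density} and the reverse Fatou lemma give
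\[
\int\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\Theta_k^\gamma\,d\mu>0 .
\]
Thus $\Phi_A\ge\gamma$ on a set of positive $\mu$-measure. This contradicts $\mu\in\mathcal P(Z_\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:as}]
By Proposition \ref{P:examples}, it suffices to treat fields satisfying (B1) and (B2).

\medskip\noindent\textit{Part 1: Lower bound.}
Fix a rational $\gamma>0$. Let $\mathscr F_k=\sigma(V_l:l<k)$ and $\pi_k(h)=\P(h+Y_k\in\mathcal G_\gamma)$. Since $X_k$ is $\mathscr F_k$-measurable and $Y_k$ is independent of $\mathscr F_k$, L\'evy's zero--one law gives
\begin{equation}\label{E:levy}
\pi_k(X_k)=\P(X\in\mathcal G_\gamma\mid\mathscr F_k)\longrightarrow{\bf 1}\{X\in\mathcal G_\gamma\}\qquad\text{almost surely.}
\end{equation}
Fix a sample point for which \eqref{E:levy} and the conclusion of Lemma \ref{L:tame} hold. Suppose that $\Phi_A(p)>\gamma$ for some $p=(t,X(t))$. Since $\Theta_k^\gamma\le2^d$, there is $\varepsilon>0$ such that the set $\{k:\Theta_k^\gamma(p)\ge\varepsilon\}$ has upper density at least $\varepsilon$. Put $K=2c_*/\varepsilon$. By Lemma \ref{L:tame}, the set $\{k:S_k(t)>K\}$ has upper density at most $\varepsilon/2$. So there are infinitely many $k$ for which
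\[
\Theta_k^\gamma(p)\ge\varepsilon\qquad\text{and}\qquad S_k(t)\le K .
\]
For each such $k$, the function $h=X_k$ satisfies the hypotheses of Lemma \ref{L:cond} at $p$, because $h(t)-X(t)=-Y_k(t)$. That lemma holds for every $h$ and every $p$, so it does not matter that $t$ depends on the whole path. We get $\pi_k(X_k)\ge c_K\varepsilon$ infinitely often. By \eqref{E:levy}, $X\in\mathcal G_\gamma$, and hence $\dimh X[A]\ge\gamma$. Letting $\gamma$ range over the positive rationals proves the lower bound.

\medskip\noindent\textit{Part 2: Upper bound.}
By Proposition \ref{P:kellogg} and Theorem \ref{T:sup}, almost surely $\dimh X[Z_\gamma]\le\gamma$ for all rational $\gamma>0$. If $\gamma>\sup_t\Phi_A(t,X(t))$, then every point of $A$ on the graph of $X$ belongs to $Z_\gamma$. Thus $X[A]=X[Z_\gamma]$ and $\dimh X[A]\le\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:hom}]
Let $A=E\times F$. By Lemma \ref{L:hom} and Theorem \ref{T:sup}, the essential supremum of $\dimh X[A]$ is $\Gamma^+$. This gives the upper bound and the last assertion. By Theorem \ref{T:as}, it remains to show that $\Phi_A(p)\ge\gamma$ for every $p\in A$ and every $\gamma\in(0,\Gamma)$.

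Put $\mu=\nu\otimes\lambda$ and $u_k=e(k)+f(k)-(d+\gamma)k$. The sequence $u_k$ has bounded increments, and $\liminf_ku_k/k\ge\Gamma-\gamma>0$. By \eqref{E:pliss}, the set of $k$ with $u_k=\underline u_k$ has positive lower density. For such $k$, all $l\ge k$ and all $q$, homogeneity gives
\[
\mu(B_\rho(q,2^{-l}))\le c\,2^{-e(l)-f(l)}\le c'\,2^{-(d+\gamma)(l-k)}\,\mu(B_\rho(p,2^{-k})).
\]
Moreover $I_\gamma(\mu)<\infty$, by Lemma \ref{L:hom}. Lemma \ref{L:thick}, applied to the restriction of $\mu$ to $B_\rho(p,2^{-k})$, shows that $\Theta_k^\gamma(p)$ is bounded below along these scales. Hence $\Phi_A(p)\ge\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. R. Adams and L. I. Hedberg, \emph{Function Spaces and Potential Theory}, Springer, 1996.

\bibitem{BLX} H. Bierm\'e, C. Lacaux and Y. Xiao, Hitting probabilities and the Hausdorff dimension of the inverse images of anisotropic Gaussian random fields, \emph{Bull. Lond. Math. Soc.} 41 (2009), 253--273.

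\bibitem{DKN} R. C. Dalang, D. Khoshnevisan and E. Nualart, Hitting probabilities for systems of non-linear stochastic heat equations with multiplicative noise, \emph{Probab. Theory Related Fields} 144 (2009), 371--427.

\bibitem{DMX} R. C. Dalang, C. Mueller and Y. Xiao, Polarity of points for Gaussian random fields, \emph{Ann. Probab.} 45 (2017), 4700--4751.

\bibitem{DN} R. C. Dalang and E. Nualart, Potential theory for hyperbolic SPDEs, \emph{Ann. Probab.} 32 (2004), 2099--2148.

\bibitem{EHV} M. Erraoui, Y. Hakiki and F. Viens, Hausdorff dimensions and hitting probabilities for some general Gaussian processes, arXiv:2112.03648.

\bibitem{FH} K. J. Falconer and J. D. Howroyd, Packing dimensions of projections and dimension profiles, \emph{Math. Proc. Cambridge Philos. Soc.} 121 (1997), 269--286.

\bibitem{Kah} J.-P. Kahane, \emph{Some Random Series of Functions}, 2nd ed., Cambridge University Press, 1985.

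\bibitem{Kau} R. Kaufman, Measures of Hausdorff-type, and Brownian motion, \emph{Mathematika} 19 (1972), 115--119.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KS} D. Khoshnevisan and Z. Shi, Brownian sheet and capacity, \emph{Ann. Probab.} 27 (1999), 1135--1159.

\bibitem{KX} D. Khoshnevisan and Y. Xiao, Brownian motion and thermal capacity, \emph{Ann. Probab.} 43 (2015), 405--434.

\bibitem{LX} C. Y. Lee and Y. Xiao, Hitting probabilities, thermal capacity, and Hausdorff dimension results for the Brownian sheet, arXiv preprint, January 2025.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mey} N. G. Meyers, A theory of capacities for potentials of functions in Lebesgue classes, \emph{Math. Scand.} 26 (1970), 255--292.

\bibitem{Pl} V. A. Pliss, On a conjecture of Smale, \emph{Differencial'nye Uravnenija} 8 (1972), 268--282.

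\bibitem{Tal} M. Talagrand, Hausdorff measure of trajectories of multiparameter fractional Brownian motion, \emph{Ann. Probab.} 23 (1995), 767--775.

\bibitem{TW} S. J. Taylor and N. A. Watson, A Hausdorff measure classification of polar sets for the heat equation, \emph{Math. Proc. Cambridge Philos. Soc.} 97 (1985), 325--344.

\bibitem{X97} Y. Xiao, Packing dimension of the image of fractional Brownian motion, \emph{Statist. Probab. Lett.} 33 (1997), 379--387.

\end{thebibliography}

\end{document}
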